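\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\RR}{\mathbb R}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bt}{\boldsymbol\tau}
\numberwithin{equation}{section}

\begin{document}
\title[Polynomial projections on arbitrary polytopes]{Stabilization-Free Virtual Element Methods by Polynomial Projections on Arbitrary Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polynomial projections of an explicit degree are shown to remove the stabilization of virtual element methods (VEMs) of any order $k$ in any dimension $d$. On a polytope with $N$ vertices, degree $k(N-1)-d$ suffices for the conforming VEM with simplicial faces, and one more for the nonconforming VEM. The polytope may be nonconvex and have hanging nodes, and only harmonic polynomials need to be added to the usual projection space. These degrees are optimal up to an additive constant independent of $N$. Conforming elements on polyhedra with polygonal faces are covered at a higher degree, and the optimal degree of the divergence-free projection on strictly convex polygons is found for every $k$. The main tool is mean value interpolation at the vertices, which is a Fortin operator with bounds independent of the shape. Optimal error estimates follow on shape-regular meshes. For smooth solutions, one variant satisfies a best approximation estimate with constant one, up to a higher order term, without shape regularity.
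\end{abstract}
\keywords{Virtual element, stabilization-free method, harmonic polynomial, mean value interpolation, Fortin operator}
\maketitle

\section{Introduction}
The stiffness matrix of a virtual element method (VEM) \cite{Basic} consists of a consistent part, built from a polynomial projection of the gradient, and a stabilization that repairs its rank. The stabilization is not determined by the differential equation. It has to be tuned, and its equivalence constants enter the error bounds as a pollution factor; see the survey \cite{Mascotto}.

Berrone, Borio and Marcon \cite{BBM} proposed to drop the stabilization and raise the degree $\ell$ of the projection. Cheaper versions add only divergence-free polynomials \cite{BBMdiv,BBFM} or gradients of harmonic polynomials \cite{BBMT,BLMV}. The idea has spread to elasticity \cite{ChenSukumar,XuWriggers}, eigenvalue problems \cite{XWYB} and hybrid high-order methods \cite{BCCM}. All these methods depend on one question: \emph{how large must $\ell$ be?}

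In two dimensions, coercivity has been proved for special cells such as quadrilaterals \cite{BBMdiv,BLMV}, or under a rank condition to be checked on each cell \cite{BBM,BBFM,XWYB}. A common rule for order $k=1$ on an $N$-gon is
\begin{equation}\label{eq:rule}
2(\ell+1)\geq N-1,
\end{equation}
but rank loss has been observed at hanging nodes \cite{Liguori}, and the harmonic version has been reported to fail numerically at higher order; see \cite{LMZ}. In three dimensions the study \cite{XuWriggers} is numerical, and \cite{LFH} obtains stable projections on serendipity spaces for sufficiently large degree. The account in \cite{ZZZM} regards three dimensions as a major obstacle to this approach and doubts that it applies to nonconforming elements. Explicit degrees are known for weak Galerkin methods \cite{YeZhang}. They come from products of face equations, which degenerate when two faces are coplanar and do not give divergence-free fields.

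Chen, Huang and Wei \cite{CHW} avoided the question by projecting onto $H(\div)$-conforming macro elements. They obtained VEMs without extrinsic stabilization in every order and dimension, assuming simplicial faces in the conforming case. Their methods, like those of \cite{LMZ,ZZZM}, compute on a simplicial subdivision of each cell.

In this paper we answer the question for polynomial spaces. Let $\HH_m$ denote the harmonic polynomials of degree at most $m$, and let $G_Kv$ be the computable projection of $\nabla v$ onto any space $\VV(K)$ with
\begin{equation}\label{eq:sandwich}
\nabla(\PP_k+\HH_{\ell+1})\subseteq\VV(K)\subseteq\PP_\ell(K;\RR^d),\qquad \ell\geq k-1.
\end{equation}
We prove the following two properties on the usual virtual element spaces $V_k(K)$.
\begin{enumerate}[(S1)]
\item On every polytope $K$, $G_Kv=0$ only if $v$ is constant.
\item On shape-regular polytopes, $\|G_Kv\|_{0,K}\eqsim\|\nabla v\|_{0,K}$ uniformly.
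\end{enumerate}
They hold from the degrees in the middle column below, where $N$ is the number of vertices of $K$ and $M$ the largest number of vertices of a face.
\begin{center}
\smallskip
\begin{tabular}{l|c|c}
\hline
element & sufficient $\ell$ & necessary for some $K$\\
\hline
conforming, simplicial faces & $k(N-1)-d$ & $k(N-d)-2$\\
nonconforming, any faces & $k(N-1)-d+1$ & $k(N-d)-1$\\
conforming, $d=3$, polygonal faces & $k(M-1)(N-1)-2$ & \\
\hline
\end{tabular}
\smallskip
\end{center}
The first row includes all polygons. Its sufficient degree cannot be lowered for the harmonic space when $d=2$ and $k=1$. On strictly convex polygons the optimal degree for the divergence-free space is $\lfloor N/2\rfloor-1$ if $k=1$, and $N-3+2\lfloor k/2\rfloor$ if $k\geq2$. This proves \eqref{eq:rule} for that space on strictly convex polygons. For every $N\geq7$ the rule fails for the harmonic space on some strictly convex polygon, and for all spaces on some polygon with hanging nodes.

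The proofs rest on the mean value interpolation of Kergin, Hakopian and Goodman \cite{Kergin,Hakopian,Goodman}. We place repeated nodes at the vertices of $K$. The interpolant then preserves face moments and maps harmonic functions to harmonic polynomials, with a bound independent of the shape of $K$. This reduces (S1) to a uniqueness property of the double layer potential, also for linear elasticity. The related fact that finitely many moments determine a polytopal measure is known from inverse moment problems \cite{GLPR,GPSS}. The same operator yields an error estimate without pollution factor, and optimal convergence for smooth solutions on cells that have arbitrarily small faces and are not star-shaped.

Our degrees are worst-case values, and a given cell may need less. The constant in (S2) comes from a compactness argument, and we make no claim about its growth in $k$ or $N$.

Section~\ref{sec:prelim} fixes notation and mesh conditions. Section~\ref{sec:fortin} constructs the Fortin operators. Sections~\ref{sec:nc} and \ref{sec:c} treat the nonconforming and conforming methods, and Section~\ref{sec:sharp} examines the sharpness of the degrees.

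\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Let $d\geq2$ and $k\geq1$. A \emph{polytope} is a bounded Lipschitz domain $K\subset\RR^d$ such that $K$ and $\RR^d\setminus\overline K$ are connected and $\partial K$ is a finite complex of flat faces. Adjacent faces may be coplanar, and hanging nodes count as vertices. We write $h_K$ for the diameter, $N=N_K$ for the number of vertices, $\mathcal F(K)$ for the set of $(d-1)$-dimensional faces, and $\bn$ for the outward unit normal.

We use the standard notation $(\cdot,\cdot)_D$, $\|\cdot\|_{m,D}$, $|\cdot|_{m,D}$. The polynomials of degree at most $r$ form $\PP_r$, with $\PP_{-1}=\{0\}$, and $Q_r^D$ is the $L^2(D)$ projector onto $\PP_r$. The space $\PP_r(\partial K)$ consists of the functions that belong to $\PP_r(F)$ on each $F\in\mathcal F(K)$, and $\PP_r^c(\partial K)$ of the continuous ones. Set
\begin{equation}\label{eq:mu}
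\mu_r=\mu_r(K):=(r+1)(N-1)-d+1.
\end{equation}
Besides $\PP_\ell(K;\RR^d)$, the main examples of \eqref{eq:sandwich} are the harmonic and the divergence-free enrichments
\[
\VV_\ell^{\rm har}:=\nabla(\PP_k+\HH_{\ell+1}),\qquad
\VV_\ell^{\rm div}:=\{\bt\in\PP_\ell(K;\RR^d):\div\bt\in\PP_{k-2}\}.
\]

Let $\mathcal T_h$ be a face-to-face partition of a bounded Lipschitz domain $\Omega$ into polytopes, with $h=\max h_K$. The piecewise versions of $\nabla$, $|\cdot|_1$, $Q_k^K$ and $G_K$ are $\nabla_h$, $|\cdot|_{1,h}$, $Q_h$ and $G_h$. The degree $\ell$ may vary from cell to cell.

\subsection{Mesh conditions}
The following usual conditions, with a fixed $\gamma>0$, are assumed only where stated.
\begin{itemize}
\item[(A1)] Each cell and each face is star-shaped with respect to a ball whose radius is at least $\gamma$ times its diameter.
\item[(A2)] The cells and their faces are refined by a simplicial mesh in which every simplex inside $K$ contains a ball of radius $\gamma h_K$.
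\end{itemize}
They bound $N_K$. The simplicial mesh is not used by the methods. Constants hidden in $\lesssim$ and $\eqsim$ depend only on $d$, $k$, $\gamma$ and upper bounds for $N_K$ and the polynomial degrees, and in Section~\ref{sec:fortin} on the elasticity tensor.

\section{Polynomial Fortin Operators on Polytopes}\label{sec:fortin}
The aim of this section is Theorem~\ref{thm:boundary}: normal derivatives of harmonic polynomials of an explicit degree detect every nonconstant piecewise polynomial on $\partial K$. Throughout, $B$ is an open ball containing $\overline K$.

\subsection{Mean value interpolation}
For points $b_0,\dots,b_i$, not necessarily distinct, put
\[
\int_{[b_0,\dots,b_i]}f:=\int_{\Sigma_i}f(\lambda_0b_0+\dots+\lambda_ib_i)\,{\rm d}\lambda_1\cdots{\rm d}\lambda_i,
\]
where $\Sigma_i=\{\lambda_l\geq0,\ \sum_{l=0}^i\lambda_l=1\}$. On the real line, the Hermite--Genocchi formula states that $\int_{[t_0,\dots,t_i]}g^{(i)}$ is the divided difference $g[t_0,\dots,t_i]$.

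Fix nodes $a_0,\dots,a_\nu\in B$. For $0\leq j\leq\nu$ and $f\in C^{\nu-j}(B)$ define $I_jf\in\PP_{\nu-j}$ by
\begin{equation}\label{eq:I}
I_jf(x):=j!\sum_{i=j}^{\nu}\ \sum_{\substack{J\subseteq\{0,\dots,i-1\}\\ \#J=i-j}}\Big(\int_{[a_0,\dots,a_i]}D^{i-j}f\Big)\big((x-a_l)_{l\in J}\big),
\end{equation}
where $D^{i-j}f$ is regarded as a symmetric multilinear form. Set $I_j=0$ for $j>\nu$, and let $I_j$ act entrywise on vectors and matrices. The next lemma is classical \cite{Kergin,Hakopian,Goodman}. We recall its proof by ridge functions \cite{CMS}.

\begin{lemma}\label{lem:I}
The operator $I_j$ reproduces $\PP_{\nu-j}$, and for smooth $f$
\begin{equation}\label{eq:commute}
\partial_lI_jf=I_{j+1}\partial_lf,\qquad l=1,\dots,d.
\end{equation}
For every subsequence $b_0,\dots,b_j$ of the nodes,
\begin{equation}\label{eq:mean}
\int_{[b_0,\dots,b_j]}(f-I_jf)=0.
\end{equation}
If $\omega$ is the convex hull of the nodes and $h_\omega$ its diameter, then
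\begin{equation}\label{eq:Ibound}
\|I_jf\|_{L^\infty(\omega)}\leq C(\nu,d)\sum_{i=0}^{\nu-j}h_\omega^i\|D^if\|_{L^\infty(\omega)}.
\end{equation}
\end{lemma}
\begin{proof}
The bound is immediate from \eqref{eq:I}. Polynomials are dense in $C^m(B)$ for each $m$, and each $\PP_r$ is spanned by the ridge polynomials it contains. It therefore suffices to consider $f(x)=g^{(j)}(\theta\cdot x)$ with $\theta\in\RR^d$ and a univariate polynomial $g$. Let $t_l=\theta\cdot a_l$, and let
\[
Hg(t)=\sum_{i=0}^\nu g[t_0,\dots,t_i]\prod_{l<i}(t-t_l)
\]
be the Hermite interpolant of $g$. Differentiating $j$ times and using the Hermite--Genocchi formula gives $I_jf(x)=(Hg)^{(j)}(\theta\cdot x)$. This proves the reproduction property and \eqref{eq:commute}. The left side of \eqref{eq:mean} equals $(g-Hg)[\theta\cdot b_0,\dots,\theta\cdot b_j]$, which is zero.
\end{proof}

Given $r\geq0$, we now choose
\begin{equation}\label{eq:nodes}
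\text{nodes: the vertices of $K$, each repeated $r+1$ times;}\qquad j=d+r-1.
\end{equation}
Then $\nu=(r+1)N-1$, so that $I_j$ maps into $\PP_{\mu_r}$.

\begin{lemma}\label{lem:moments}
With the choice \eqref{eq:nodes},
\[
Q_r^F(f-I_jf)=0\quad\forall~F\in\mathcal F(K),\qquad Q_{r-1}^K(f-I_jf)=0.
\]
\end{lemma}
\begin{proof}
Let $S$ be an $s$-simplex spanned by vertices $b_0,\dots,b_s$ of $K$, with barycentric coordinates $\lambda$. If the sequence $\boldsymbol b$ contains each $b_l$ exactly $\alpha_l+1$ times, Dirichlet's integral gives
\[
\int_{[\boldsymbol b]}f=\frac1{\alpha!\,s!\,|S|}\int_S\lambda^\alpha f.
\]
For $s=d-1$, $|\alpha|=r$, and also for $s=d$, $|\alpha|=r-1$, this is a subsequence of the nodes of length $j+1$. The monomials $\lambda^\alpha$ span $\PP_r(S)$ and $\PP_{r-1}(S)$ respectively. By \eqref{eq:mean}, the corresponding moments of $f-I_jf$ vanish on $S$.

Now let $P$ be $K$ or one of its faces, and let $a$ be a vertex of $P$. Counting crossings along rays from $a$ shows that the indicator function of $P$ is almost everywhere a signed sum of those of the cones with apex $a$ over the facets of $P$. By induction on the dimension, it is a signed sum of indicator functions of simplices spanned by vertices of $P$. Summation finishes the proof.
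\end{proof}

\subsection{The Fortin property}
In the rest of this section we treat two operators $\mathcal L\phi=\div\sigma(\phi)$ together. For the Laplacian, $\phi$ is scalar and $\sigma(\phi)=\nabla\phi$. For linear elasticity, functions are vector-valued and $\sigma(\phi)=\mathsf C\varepsilon(\phi)$ with a constant symmetric positive definite tensor $\mathsf C$. Let $\mathcal R$ be the kernel of $\sigma$, that is, the constants or the rigid motions. Here $\HH_m$ denotes the polynomial solutions of $\mathcal Lq=0$ of degree at most $m$. For a function $w$ on $\partial K$ put
\[
T_w(\phi):=(w,\sigma(\phi)\bn)_{\partial K}.
\]
We call $(w,m)$ \emph{admissible} if, for some $r\geq0$, one of the following holds:
\begin{equation}\label{eq:adm}
\text{(a) } w\in\PP_r(\partial K),\ m\geq\mu_r+1;\qquad
\text{(b) } w\in\PP_{r+1}^c(\partial K),\ m\geq\mu_r.
\end{equation}

\begin{lemma}\label{lem:fortin}
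Let $(w,m)$ be admissible and $\mathcal L\phi=0$ in $B$. With the choice \eqref{eq:nodes}, put $q=I_{j-1}\phi$ in case {\rm(a)} and $q=I_j\phi$ in case {\rm(b)}. Then $q\in\HH_m$ and $T_w(q)=T_w(\phi)$.
\end{lemma}
\begin{proof}
By \eqref{eq:commute}, $\sigma(I_i\phi)=I_{i+1}\sigma(\phi)$ and $\mathcal LI_i\phi=I_{i+2}\mathcal L\phi=0$ for every $i$. Thus $q\in\HH_m$. In case (a) we have $\sigma(q)=I_j\sigma(\phi)$, and Lemma~\ref{lem:moments} applies.

In case (b) we argue componentwise. Let $w$ be scalar and let $\bt$ be the corresponding row of $\sigma(\phi)$. Since $\div\bt=0$ in $B$, the Poincar\'e lemma gives a smooth antisymmetric matrix $A$ with $\bt=\div A$. Then $I_jA$ is antisymmetric, and $\div I_jA=I_{j+1}\bt$ is the corresponding row of $\sigma(q)$. For any smooth antisymmetric $A$, Stokes' theorem on the faces gives
\[
(w,(\div A)\cdot\bn)_{\partial K}=-\sum_{F\in\mathcal F(K)}(A\nabla_Fw,\bn)_F,
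\]
where $\nabla_F$ is the tangential gradient. The terms on $(d-2)$-dimensional faces cancel because $w$ is continuous. As $\nabla_Fw$ has degree at most $r$, the right side is unchanged when $A$ is replaced by $I_jA$.
\end{proof}

\subsection{An inf-sup condition on the boundary}
\begin{lemma}\label{lem:unique}
Let $K$ be a bounded connected Lipschitz domain with connected exterior, whose boundary consists of finitely many nonoverlapping flat polytopal pieces. Let $w$ be a polynomial on each piece. If $T_w(\phi)=0$ whenever $\mathcal L\phi=0$ in $B$, then $w$ is the trace of an element of $\mathcal R$.
\end{lemma}
\begin{proof}
The operator $\mathcal L$ has a symmetric fundamental solution $E$, and distributional solutions of $\mathcal LU=0$ are real analytic \cite{Hormander}. View $T_w$ as a distribution supported on $\partial K$, and let $U=E*T_w$ be the double layer potential, so that $\mathcal LU=T_w$. For $y\notin\overline B$ the columns of $E(y-\cdot)$ are solutions in $B$, hence $U(y)=0$. By analyticity, $U=0$ in the whole exterior of $K$.

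Fix a piece $F$, with tangential coordinates $x'$ and outward normal coordinate $t$. Write
\[
\mathcal L=A_0\partial_t^2+A_1\partial_t+A_2,\qquad \sigma(\cdot)\bn=A_0\partial_t+B_1,
\]
where $A_0$ is an invertible matrix and $A_i$, $B_i$ are homogeneous operators of order $i$ in $x'$. Define
\[
p_0=w|_F,\qquad p_1=-A_0^{-1}B_1p_0,\qquad p_{i+2}=-A_0^{-1}(A_1p_{i+1}+A_2p_i).
\]
Since $\deg p_i\leq\deg p_0-i$, the sum $p_F=\sum_ip_i(x')t^i/i!$ is a polynomial. It satisfies $\mathcal Lp_F=0$, and on $F$ we have $p_F=w$ and $\sigma(p_F)\bn=0$.

Let $B'$ be a small ball centered on $F$ that meets no other piece, and let $\chi_K$ be the indicator function of $K$. Green's formula gives $\mathcal L(\chi_Kp_F)=T_w$ in $B'$. So $U-\chi_Kp_F$ is analytic in $B'$. It vanishes on the exterior half of $B'$, hence on all of $B'$. As $K$ is connected, $U=p_F$ in $K$. Thus all the $p_F$ are the same polynomial $p$, with $p=w$ and $\sigma(p)\bn=0$ on $\partial K$. Integration by parts gives $(\sigma(p),\nabla p)_K=0$, so $p\in\mathcal R$.
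\end{proof}

\begin{theorem}\label{thm:boundary}
Let $K$ be a polytope and let $(w,m)$ be admissible. If $T_w$ vanishes on $\HH_m$, then $w$ is the trace of an element of $\mathcal R$. Under {\rm(A1)--(A2)}, every admissible pair satisfies
\begin{equation}\label{eq:infsup}
h_K^{-1/2}\min_{p\in\mathcal R}\|w-p\|_{0,\partial K}\lesssim\sup_{q\in\HH_m,\ \nabla q\neq0}\frac{T_w(q)}{|q|_{1,K}}.
\end{equation}
\end{theorem}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:fortin} and \ref{lem:unique}.

Suppose \eqref{eq:infsup} fails. After scaling and translation, there are cells $K_i$ of diameter one, star-shaped with respect to $\{|x|<\gamma\}$, and admissible pairs $(w_i,m)$ for which the left side is $1$ and the right side is $\epsilon_i\to0$. We may assume that $N$, $r$, $m$ and the number of boundary simplices in (A2) do not depend on $i$. Let $\tilde w_i$ be $w_i$ minus its $L^2(\partial K_i)$ projection onto $\mathcal R$. By Green's formula, $T_{\tilde w_i}$ and $T_{w_i}$ agree on solutions of $\mathcal L\phi=0$.

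The radial functions of the $K_i$ take values in $[\gamma,1]$ and are uniformly Lipschitz. Along a subsequence they converge uniformly to the radial function of a star-shaped Lipschitz domain $K$. We may also assume that the boundary simplices converge. By (A2) their limits are nondegenerate, and their union is $\partial K$. Their hyperplanes stay at distance at least $\gamma$ from the origin, and the cones over them have disjoint interiors. Hence the limits do not overlap, and the outward normals converge. The pullbacks of $\tilde w_i$ to a reference simplex are bounded in a fixed polynomial space. A further subsequence therefore yields a piecewise polynomial $w$ on $\partial K$ with $\|w\|_{0,\partial K}=1$ and $w\perp\mathcal R$.

Let $\mathcal L\phi=0$ in $B=\{|x|<2\}$, and let $q_i$ be given by Lemma~\ref{lem:fortin} on $K_i$. By \eqref{eq:Ibound}, the $q_i$ are uniformly bounded on $\{|x|<\gamma\}$. Their degree is bounded, so $|q_i|_{1,K_i}\leq C(\phi)$. Consequently
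\[
|T_w(\phi)|=\lim_i|T_{w_i}(\phi)|=\lim_i|T_{w_i}(q_i)|\leq\lim_iC(\phi)\epsilon_i=0.
\]
Lemma~\ref{lem:unique} gives $w\in\mathcal R$, a contradiction.
\end{proof}

\begin{remark}\rm
For elasticity, the theorem says that equilibrated polynomial stresses of degree $k(N-1)-d$ detect every boundary displacement in $\PP_k^c(\partial K)$ other than the rigid motions. From now on $\mathcal L=\Delta$.
\end{remark}

\section{Nonconforming virtual element method with polynomial projections}\label{sec:nc}
We consider the problem
\begin{equation}\label{eq:poisson}
-\Delta u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad f\in L^2(\Omega).
\end{equation}

\subsection{$H^1$-nonconforming virtual element}
Define $\Pi v\in\PP_k$ by $(\nabla(v-\Pi v),\nabla q)_K=0$ for all $q\in\PP_k$ and $\int_{\partial K}(v-\Pi v)=0$. We use the enhancement condition \cite{Ahmad}
\begin{equation}\label{eq:enh}
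Q_k^Kv=\Pi v+Q_{k-2}^K(v-\Pi v)
\end{equation}
and the space \cite{CMSu,CHW}
\[
V_k(K):=\{v\in H^1(K):\Delta v\in\PP_k,\ \partial_nv\in\PP_{k-1}(\partial K),\ \eqref{eq:enh}\text{ holds}\}.
\]
It contains $\PP_k$. Its degrees of freedom (DoFs) are the moments that determine $Q_{k-2}^Kv$ and $Q_{k-1}^Fv$, $F\in\mathcal F(K)$. Both $\Pi v$ and $Q_k^Kv$ are computable from them. Under (A1)--(A2), it is proved in \cite[Section 4.1]{CHW} that
\begin{equation}\label{eq:ncnorm}
|v|_{1,K}^2\lesssim h_K^{-2}\|Q_{k-2}^Kv\|_{0,K}^2+h_K^{-1}\sum_{F\in\mathcal F(K)}\|Q_{k-1}^Fv\|_{0,F}^2\quad\forall~v\in V_k(K).
\end{equation}

As in \eqref{eq:enh}, we replace the unknown face moments of $v$ by those of $\Pi v$:
\[
v_\partial|_F:=\Pi v+Q_{k-1}^F(v-\Pi v).
\]
For a space $\VV(K)$ satisfying \eqref{eq:sandwich}, the computable gradient $G_Kv\in\VV(K)$ is defined by
\begin{equation}\label{eq:G}
(G_Kv,\bt)_K=b_K(v,\bt):=-(Q_k^Kv,\div\bt)_K+(v_\partial,\bt\cdot\bn)_{\partial K}\quad\forall~\bt\in\VV(K).
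\end{equation}

\subsection{Kernel and norm equivalence}
We isolate the properties of $v_\partial$ that matter, so that the argument can be reused in Section~\ref{sec:c}.
\begin{enumerate}[(P1)]
\item The map $v\mapsto v_\partial$ is linear, $p_\partial=p$ for $p\in\PP_k$, and $Q_{k-1}^Fv_\partial=Q_{k-1}^Fv$ on each face.
\item If $\Pi z=0$, then $(z_\partial,\ell+1)$ is admissible.
\item A function $z\in V_k(K)$ with $\Pi z=0$ is determined by $Q_{k-2}^Kz$ and $z_\partial$. Under (A1)--(A2),
\[
|z|_{1,K}\eqsim h_K^{-1}\|Q_{k-2}^Kz\|_{0,K}+h_K^{-1/2}\|z_\partial\|_{0,\partial K}.
\]
\end{enumerate}
Property (P1) and integration by parts give the consistency relations
\begin{equation}\label{eq:consistent}
G_Kp=\nabla p,\qquad (G_Kv,\nabla p)_K=(\nabla v,\nabla p)_K\qquad\forall~p\in\PP_k,\ v\in V_k(K).
\end{equation}

\begin{lemma}\label{lem:abstract}
Properties {\rm(P1)--(P3)} imply {\rm(S1)} and, under {\rm(A1)--(A2)}, also {\rm(S2)}.
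\end{lemma}
\begin{proof}
Let $z=v-\Pi v$. By \eqref{eq:consistent}, the decompositions $G_Kv=\nabla\Pi v+G_Kz$ and $\nabla v=\nabla\Pi v+\nabla z$ are both orthogonal. So it suffices to consider $z$. By \eqref{eq:enh}, $z_0:=Q_k^Kz$ equals $Q_{k-2}^Kz$, and by (P1), $z_\partial$ has mean zero. From \eqref{eq:G} and \eqref{eq:consistent},
\begin{align}
(z_\partial,\partial_nq)_{\partial K}&=(G_Kz,\nabla q)_K&&\forall~q\in\HH_{\ell+1},\label{eq:z1}\\
(z_0,\Delta q)_K&=(z_\partial,\partial_nq)_{\partial K}&&\forall~q\in\PP_k.\label{eq:z2}
\end{align}
If $G_Kz=0$, then \eqref{eq:z1} and Theorem~\ref{thm:boundary} give $z_\partial=0$. Since $\Delta\PP_k=\PP_{k-2}$, \eqref{eq:z2} gives $z_0=0$. Hence $z=0$, which proves (S1).

Assume (A1)--(A2). From \eqref{eq:z1} and \eqref{eq:infsup} we obtain $h_K^{-1/2}\|z_\partial\|_{0,\partial K}\lesssim\|G_Kz\|_{0,K}$. Scaling a fixed right inverse of $\Delta:\PP_k\to\PP_{k-2}$ provides $q$ with $\Delta q=z_0$ and $\|\partial_nq\|_{0,\partial K}\lesssim h_K^{1/2}\|z_0\|_{0,K}$. So \eqref{eq:z2} gives $\|z_0\|_{0,K}\lesssim h_K^{1/2}\|z_\partial\|_{0,\partial K}$, and (P3) yields $|z|_{1,K}\lesssim\|G_Kz\|_{0,K}$. For the converse, take $\bt=G_Kz$ in \eqref{eq:G} and use the inverse and trace inequalities for polynomials together with (P3).
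\end{proof}

\begin{theorem}\label{thm:nc}
If $\ell\geq k(N-1)-d+1$, the nonconforming element satisfies {\rm(S1)} on every polytope, and {\rm(S2)} under {\rm(A1)--(A2)}.
\end{theorem}
\begin{proof}
Property (P1) is clear. If $\Pi z=0$, then $z_\partial|_F=Q_{k-1}^Fz$. Thus \eqref{eq:adm}(a) holds with $r=k-1$ and $m=\ell+1$, which is (P2). Property (P3) follows from unisolvence, \eqref{eq:ncnorm}, and the Poincar\'e and trace inequalities, since $\int_{\partial K}z=0$.
\end{proof}

\subsection{Discrete method and error analysis}
Let $V_h$ consist of the functions that lie in $V_k(K)$ on each cell and whose face DoFs are single-valued and vanish on $\partial\Omega$. The method seeks $u_h\in V_h$ with
\begin{equation}\label{eq:vem}
(G_hu_h,G_hv_h)=(f,Q_hv_h)\quad\forall~v_h\in V_h.
\end{equation}

\begin{theorem}\label{thm:ncerror}
With the degrees of Theorem~\ref{thm:nc}, the method \eqref{eq:vem} has a unique solution on every mesh. Under {\rm(A1)--(A2)}, if $u\in H^{k+1}(\Omega)$, then
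\begin{equation}\label{eq:error}
|u-u_h|_{1,h}+\|\nabla u-G_hu_h\|_0\lesssim h^k|u|_{k+1}.
\end{equation}
\end{theorem}
\begin{proof}
If $G_hv_h=0$, then $v_h$ is piecewise constant by (S1), and the face DoFs force $v_h=0$. This gives unique solvability.

We use two standard facts that do not involve $G_h$; see \cite[Section 4.4]{CHW}. First, there are $u_I\in V_h$ and a piecewise $\PP_k$ function $p$ with $|u-u_I|_{1,h}+|u-p|_{1,h}\lesssim h^k|u|_{k+1}$. Second, $\mathcal E(e):=(f,Q_he)-(\nabla u,\nabla_he)$ satisfies $|\mathcal E(e)|\lesssim h^k|u|_{k+1}|e|_{1,h}$ on $V_h$. For $e=u_h-u_I$, \eqref{eq:vem} and \eqref{eq:consistent} give
\[
\|G_he\|_0^2=\mathcal E(e)+(\nabla_h(u-p),\nabla_he)-(G_h(u_I-p),G_he).
\]
By (S2), $|e|_{1,h}\lesssim h^k|u|_{k+1}$. The triangle inequality and the identity $\nabla u-G_hu_h=\nabla_h(u-p)+G_h(p-u_h)$ now give \eqref{eq:error}.
\end{proof}

\section{Conforming virtual element method with polynomial projections}\label{sec:c}
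\subsection{$H^1$-conforming virtual element with simplicial faces}\label{sec:simp}
Suppose that the faces of $K$ are simplices, as is always the case for $d=2$. Let
\[
V_k(K):=\{v\in H^1(K):\Delta v\in\PP_k,\ v|_{\partial K}\in\PP_k^c(\partial K),\ \eqref{eq:enh}\text{ holds}\}.
\]
The DoFs are the trace and the moments that determine $Q_{k-2}^Kv$. Under (A1)--(A2), we have \cite[Section 5.1]{CHW}
\begin{equation}\label{eq:cnorm}
h_K|v|_{1,K}\lesssim\|v\|_{0,K}\lesssim\|Q_{k-2}^Kv\|_{0,K}+h_K^{1/2}\|v\|_{0,\partial K}\quad\forall~v\in V_k(K).
\end{equation}
Define $G_K$ by \eqref{eq:G} with $v_\partial:=v|_{\partial K}$. If $\VV(K)\subseteq\VV_\ell^{\rm div}$, then $G_Kv$ is exactly the $L^2$ projection of $\nabla v$ onto $\VV(K)$, as in \cite{BBMT,BBFM}. For $k=1$, $d=2$ and $\VV(K)=\PP_\ell(K;\RR^2)$, we recover the stiffness matrix of \cite{BBM}.

\begin{theorem}\label{thm:c}
If $\ell\geq k(N-1)-d$, the conforming element satisfies {\rm(S1)} on every polytope with simplicial faces, and {\rm(S2)} under {\rm(A1)--(A2)}.
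\end{theorem}
\begin{proof}
Property (P1) is trivial, and (P2) is \eqref{eq:adm}(b) with $r=k-1$. Property (P3) follows from unisolvence, \eqref{eq:cnorm}, and the Poincar\'e and trace inequalities. Apply Lemma~\ref{lem:abstract}.
\end{proof}

\subsection{Polyhedra with polygonal faces}
Let $d=3$, and let the faces be simple polygons with at most $M$ vertices. The standard space $V_k(K)$ is defined as above, except that the trace is continuous and belongs to the two-dimensional space $V_k(F)$ on each face \cite{Ahmad}. Estimate \eqref{eq:cnorm} remains valid; see \cite{BrennerSung,CHW2}.

The trace is no longer computable, and it cannot be replaced by its usual projection. Indeed, for $k=1$ on the cube $(-1,1)^3$, the function $x_1x_2x_3\in V_1(K)$ has zero linear projections on the cell and on all faces. No degree $\ell$ would then detect it.

We therefore apply Theorem~\ref{thm:c} on the faces first. Let $m_F=k(N_F-1)-1$, and let $R_Fv$ be the projection of $v\in V_k(F)$ onto $\PP_k(F)+\HH_{m_F}(F)$ in the $H^1(F)$ seminorm, with the same mean as $v$. It is computable, and $\nabla_FR_Fv=G_Fv$ for the space $\VV_{m_F-1}^{\rm har}$. Define $G_K$ by \eqref{eq:G} with
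\[
v_\partial|_F:=Q_k^Fv+(R_Fv-Q_k^FR_Fv).
\]

\begin{theorem}\label{thm:poly}
If $\ell\geq k(M-1)(N-1)-2$, this element satisfies {\rm(S1)} on every such polyhedron, and {\rm(S2)} under {\rm(A1)--(A2)}.
\end{theorem}
\begin{proof}
Property (P1) is clear, and (P2) is \eqref{eq:adm}(a) with $r=k(M-1)-1$. For (P3), fix $F$ and put $p=Q_k^FR_Fv$. Then
\[
v_\partial=Q_k^Fv+R_F(v-p)
\]
is an orthogonal decomposition in $L^2(F)$. If $v_\partial=0$ on $F$, then $v-p$ is constant on $F$ by Theorem~\ref{thm:c}, and so $v=Q_k^Fv=0$ on $F$. Thus $v_\partial$ determines the trace.

Under (A1)--(A2), the Poincar\'e inequality, Theorem~\ref{thm:c}, the inverse inequality for polynomials and \eqref{eq:cnorm} on $F$ give
\begin{gather*}
\|v-Q_k^Fv\|_{0,F}\lesssim h_F|v-p|_{1,F}\lesssim h_F|R_F(v-p)|_{1,F}\lesssim\|R_F(v-p)\|_{0,F},\\
\|R_F(v-p)\|_{0,F}\lesssim h_F|R_Fv|_{1,F}\leq h_F|v|_{1,F}\lesssim\|v\|_{0,F}.
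\end{gather*}
Hence $\|v_\partial\|_{0,F}\eqsim\|v\|_{0,F}$. Now (P3) follows from \eqref{eq:cnorm} as before, and Lemma~\ref{lem:abstract} applies.
\end{proof}

\subsection{Discrete method and error analysis}
Let $V_h:=\{v\in H_0^1(\Omega):v|_K\in V_k(K)\ \forall K\in\mathcal T_h\}$, and define $u_h$ by \eqref{eq:vem}.

\begin{theorem}\label{thm:cerror}
With the degrees of Theorem~\ref{thm:c} or \ref{thm:poly}, the conforming method has a unique solution. Under {\rm(A1)--(A2)} it satisfies \eqref{eq:error} for $u\in H^{k+1}(\Omega)$.
\end{theorem}
\begin{proof}
The proof of Theorem~\ref{thm:ncerror} applies, with the standard conforming approximation $u_I$ \cite{BrennerSung,CHW2} and $\mathcal E(e)=(Q_hf-f,e-Q_he)$.
\end{proof}

Small faces can destroy the uniformity in (S2), but they do not affect \eqref{eq:Ibound}. For smooth solutions this allows an error analysis that uses no coercivity constant.

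\begin{theorem}\label{thm:robust}
In the setting of Section~\ref{sec:simp}, take $\VV(K)=\PP_\ell(K;\RR^d)$ with $\ell\geq L_K:=(k+1)(N_K-1)-d+1$. Let $L=\max_KL_K$, and let $u$ extend to a function in $C^{L+2}(\RR^d)$. Then on every mesh
\begin{multline}\label{eq:cea}
\|\nabla u-G_hu_h\|_0^2\leq\min_{v_h\in V_h}\|\nabla u-G_hv_h\|_0^2\\
+C\sum_{K\in\mathcal T_h}|K|\,h_K^{2L_K+2}\|D^{L_K+2}u\|_{L^\infty(\conv K)}^2,
\end{multline}
where $C$ depends only on $d$, $k$ and $\max_KN_K$. If moreover $h\leq1$ and $|K|\geq\gamma h_K^d$ for all $K$, then, without {\rm(A1)} or {\rm(A2)},
\begin{equation}\label{eq:robust}
\|\nabla u-G_hu_h\|_0\lesssim h^k|\Omega|^{1/2}\|u\|_{C^{L+2}(\conv\overline\Omega)}.
\end{equation}
\end{theorem}
\begin{proof}
On each cell let $\boldsymbol s=I_j\nabla u$, with $r=k$ in \eqref{eq:nodes}. Its degree is at most $\mu_k=L_K$, so $\boldsymbol s\in\VV(K)$. Integration by parts gives
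\[
b_K(v,\bt)=(\nabla Q_k^Kv,\bt)_K+(v-Q_k^Kv,\bt\cdot\bn)_{\partial K}.
\]
This involves only cell moments of $\bt$ of degree $k-1$ and face moments of degree $k$. By Lemma~\ref{lem:moments}, $b_K(v,\nabla u)=b_K(v,\boldsymbol s)=(G_Kv,\boldsymbol s)_K$. On the other hand, $\sum_Kb_K(v_h,\nabla u)=(f,Q_hv_h)$, because the boundary terms in \eqref{eq:G} cancel. Therefore $G_hu_h=P\boldsymbol s$, where $P$ is the $L^2$ projector onto $G_hV_h$, and
\[
\|\nabla u-G_hu_h\|_0^2=\|\nabla u-P\nabla u\|_0^2+\|P(\nabla u-\boldsymbol s)\|_0^2.
\]
Subtracting a Taylor polynomial of degree $L_K$ from $\nabla u$ and using \eqref{eq:Ibound} bounds $\nabla u-\boldsymbol s$ pointwise. This proves \eqref{eq:cea}.

Now let $|K|\geq\gamma h_K^d$, and let $B_K\supset K$ be a ball of radius $h_K$. The Remez inequality \cite{BG} bounds the maximum of a polynomial on $B_K$ by its supremum on a measurable subset. The constant depends only on $d$, the degree and the volume fraction of the subset. Since $|q|^2\leq2|K|^{-1}\|q\|_{0,K}^2$ on at least half of $K$, we get
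\begin{equation}\label{eq:remez}
\|q\|_{L^\infty(B_K)}+h_K\|\nabla q\|_{L^\infty(B_K)}\lesssim h_K^{-d/2}\|q\|_{0,K}\quad\forall~q\in\PP_\ell.
\end{equation}
Also $|\partial K|\leq\binom Ndh_K^{d-1}$.

Let $u_I\in V_h$ have the cell moments of $u$, and on each face let it be the Lagrange interpolant of $u$ at the equispaced nodes. Let $p$ be the Taylor polynomial of $u$ of degree $k$ at a point of $K$. Put $e=u_I-p$ and $\eta=h_K^{k+1}\|D^{k+1}u\|_{L^\infty(\conv K)}$. Lebesgue constants are affine invariant, so $\|e\|_{L^\infty(\partial K)}\lesssim\eta$. Moreover $\|Q_{k-2}^Ke\|_{0,K}\lesssim\eta h_K^{d/2}$. By \eqref{eq:remez},
\[
|\Pi e|_{1,K}^2=-(Q_{k-2}^Ke,\Delta\Pi e)_K+(e,\partial_n\Pi e)_{\partial K}\lesssim\eta h_K^{d/2-1}|\Pi e|_{1,K}.
\]
The boundary mean of $\Pi e$ is that of $e$, so \eqref{eq:remez} gives $\|\Pi e\|_{L^\infty(B_K)}\lesssim\eta$. Then \eqref{eq:enh} gives $\|Q_k^Ke\|_{0,K}\lesssim\eta h_K^{d/2}$. Taking $\bt=G_Ke$ in \eqref{eq:G} and using \eqref{eq:remez} once more, we obtain $\|G_Ke\|_{0,K}\lesssim\eta h_K^{d/2-1}$. Hence
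\[
\|\nabla u-G_Ku_I\|_{0,K}\leq|u-p|_{1,K}+\|G_Ke\|_{0,K}\lesssim|K|^{1/2}\eta/h_K.
\]
Insert $v_h=u_I$ into \eqref{eq:cea}. Since $L_K+1\geq kd+2>k$, \eqref{eq:robust} follows.
\end{proof}

\section{Sharpness of the degrees}\label{sec:sharp}
We say that $\VV(K)$ \emph{fails} on $K$ if $G_Kv=0$ for some nonconstant $v\in V_k(K)$. As in \eqref{eq:sandwich}, $\ell\geq k-1$ throughout.

\subsection{General polytopes}
\begin{theorem}\label{thm:lower}
For every $N\geq d+1$ there is a convex polytope with $N$ vertices and simplicial faces on which every $\VV(K)\subseteq\PP_\ell(K;\RR^d)$ fails if $\ell\leq k(N-d)-3$ in the conforming case, and if $\ell\leq k(N-d)-2$ in the nonconforming case. The degrees in Theorems~\ref{thm:nc} and \ref{thm:c} therefore exceed the optimal ones by at most $(k-1)(d-1)+1$.
\end{theorem}
\begin{proof}
Take a simplex $T$ with barycentric coordinates $\lambda_0,\dots,\lambda_d$. Divide the edge joining vertices $0$ and $1$ into $s=N-d$ equal parts, and cut the faces containing this edge accordingly. The resulting polytope $K$ has $N$ vertices.

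The continuous piecewise $\PP_k$ functions on $s$ equal parts of $[0,1]$ that vanish at $0$ and $1$ form a space of dimension $ks-1$. If $\ell\leq ks-3$, it contains some $g\neq0$ orthogonal to $\PP_\ell$. Put
\[
w=(\lambda_0+\lambda_1)^k\,g\Big(\frac{\lambda_1}{\lambda_0+\lambda_1}\Big)\in\PP_k^c(\partial K).
\]
This function vanishes on the faces $\lambda_0=0$ and $\lambda_1=0$. Every other face of $T$ is a union of segments parallel to the divided edge, on each of which $w$ is a rescaled multiple of $g$. So $w$ is orthogonal to $\PP_\ell$ on every face of $T$. Let $v$ have trace $w$ and $Q_{k-2}^Kv=0$. Then $\Pi v=0$, $Q_k^Kv=0$, and $G_Kv=0$.

In the nonconforming case, choose a discontinuous piecewise $\PP_{k-1}$ function $g\neq0$ orthogonal to $\PP_\ell$, which is possible if $ks>\ell+1$. Define $w$ with exponent $k-1$ on one face of $T$ containing the edge, and by zero on the others. Let $v$ have the face moments of $w$ and $Q_{k-2}^Kv=0$. Then $\Pi v=0$, $v_\partial=w$, and again $G_Kv=0$.
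\end{proof}

\subsection{Strictly convex polygons}
From here on $d=2$ and the element is conforming. A polygon is \emph{strictly convex} if all its interior angles are less than $\pi$. The following criterion is essentially the rank condition of \cite{BBMdiv,BBFM}.

\begin{lemma}\label{lem:criterion}
The space $\VV_\ell^{\rm div}$ fails if and only if some nonzero $g\in\PP_{k-1}(\partial K)$ is orthogonal to $\PP_{\ell+1}(\RR^2)$ on $\partial K$. The same holds for $\VV_\ell^{\rm har}$, with $\HH_{\ell+1}$ in place of $\PP_{\ell+1}(\RR^2)$.
\end{lemma}
\begin{proof}
The divergence-free fields in the two spaces are $\curl\PP_{\ell+1}$ and $\curl\HH_{\ell+1}$, and $(\nabla v,\curl q)_K=-(\partial_tv,q)_{\partial K}$, where $\partial_t$ is the tangential derivative. If $G_Kv=0$, then $g=\partial_tv$ has the stated orthogonality. If in addition $g=0$, the trace of $v$ is a constant $c$. Testing with $\nabla\PP_k$ then gives $Q_{k-2}^K(v-c)=0$, so $v=c$.

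Conversely, such a $g$ has mean zero and thus a primitive $w\in\PP_k^c(\partial K)$. The functional $\bt\mapsto(w,\bt\cdot\bn)_{\partial K}$ on $\VV(K)$ vanishes on divergence-free fields. So it equals $(p,\div\bt)_K$ for some $p\in\PP_{k-2}$. The function $v$ with trace $w$ and $Q_{k-2}^Kv=p$ satisfies $G_Kv=0$.
\end{proof}

\begin{theorem}\label{thm:convex}
Let $\ell^*=\lfloor N/2\rfloor-1$ for $k=1$, and $\ell^*=N-3+2\lfloor k/2\rfloor$ for $k\geq2$. Every space containing $\VV_{\ell^*}^{\rm div}$ satisfies {\rm(S1)} on every strictly convex $N$-gon. If $\ell<\ell^*$, then $\VV_\ell^{\rm div}$ fails on the regular $N$-gon, and for $k=1$ so does $\PP_\ell(K;\RR^2)$.
\end{theorem}
\begin{proof}
Let $g\in\PP_{k-1}(\partial K)$ be orthogonal to $\PP_{\ell^*+1}(\RR^2)$. We show that $g=0$. Let $g_i$ be the polynomial given by $g$ on the line through the edge $e_i$. Let $\lambda_i$ be an affine function that vanishes on $e_i$ and is positive in $K$. Put $\beta_i=\prod_{l\neq i}\lambda_l$ and $\beta_{ij}=\prod_{l\neq i,j}\lambda_l$. By strict convexity, these products are positive inside the edges omitted from them.

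\emph{The case $k=1$.} Give each edge a sign $s_i=\pm1$ with $s_ig_i\geq0$. The signs change at vertices $y_1,\dots,y_{2a}$, listed in cyclic order, with $a\leq\lfloor N/2\rfloor$. Let $q$ be the product of the equations of the $a$ lines through $y_i$ and $y_{i+a}$. If $a\geq2$ these lines are diagonals, so $q$ changes sign on $\partial K$ exactly at the $y_i$. If $a\leq1$, then $q$ may in addition vanish on one edge. In all cases $gq$ has one sign and integral zero. So $g$ is supported on at most one edge, and its zero mean forces $g=0$.

\emph{Even $k$.} Here $\ell^*+1=N+k-2$. Extend $g_i$ to $p\in\PP_{k-1}(\RR^2)$ and test with $\beta_ip$. This gives $g_i=0$.

\emph{Odd $k\geq3$.} Here $\ell^*+1=N+k-3$. Testing with $\beta_i\PP_{k-2}$ shows that $g_i$ is zero or an orthogonal polynomial of degree $k-1$ for the weight $\beta_i$ on $e_i$. If some $g_j=0$, testing with $\beta_{ij}p$, for $p$ as above, gives $g_i=0$ for all $i$. Otherwise each $g_i$ has even degree $k-1$ and all its zeros inside $e_i$. So it has a single sign on the rest of its line, namely that of its leading coefficient. Since $N\geq3$, two edges $e_i$, $e_j$ have the same such sign. Choose $c>0$ so that $g_i$ and $cg_j$ agree at the intersection of the two lines or, if the lines are parallel, have the same leading coefficient. Then some $p\in\PP_{k-1}(\RR^2)$ equals $g_i$ on $e_i$ and $cg_j$ on $e_j$. In suitable affine coordinates it is $g_i(x)+cg_j(y)-g_i(0)$ in the first case and $g_i(x)+y(cg_j(x)-g_i(x))$ in the second. Now $(g,\beta_{ij}p)_{\partial K}>0$, a contradiction.

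\emph{The regular polygon, $k\geq2$.} The functions $g\in\PP_{k-1}(\partial K)$ that are invariant under the rotations of $K$ and odd under its reflections form a space of dimension $\lfloor k/2\rfloor$. By averaging, it suffices to test them with polynomials $q$ of the same symmetry. Such a $q$ vanishes on the $N$ mirror lines. Hence $q=Jp$, where $J$ is the product of their equations and $p$ is invariant, and $(g,q)_{\partial K}=N(g,Jp)_{e_1}$. On $e_1$ the polynomial $p$ is even about the midpoint, and its degree is at most $\ell+1-N\leq2\lfloor k/2\rfloor-3$. This leaves at most $\lfloor k/2\rfloor-1$ conditions on $g$, so a nonzero solution exists.

\emph{The regular polygon, $k=1$.} Identify $\RR^2$ with $\mathbb C$, with vertices $\zeta^l$, $\zeta=e^{2\pi{\rm i}/N}$. Let $\nu=\lfloor N/2\rfloor\geq2$, and let $w\in\PP_1^c(\partial K)$ have the vertex values $\zeta^{l\nu}$. It has mean zero. Rotation by $\zeta$ multiplies $w(n_1\pm{\rm i}n_2)z^a\bar z^b$ by $\zeta^{\nu\pm1+a-b}$. For $a+b\leq\nu-2$ this factor is not $1$, so the integral over $\partial K$ vanishes. The function $v$ with trace $\operatorname{Re}w$ therefore has $\Pi v=0$, and $G_Kv=0$ whenever $\ell\leq\nu-2$.
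\end{proof}

\begin{remark}\rm
Suppose that (A1)--(A2) hold and all angles are at most $\pi-\gamma$. The rescaled cells then lie in a compact family of strictly convex polygons. The quadratic form $\|G_Kv\|_{0,K}^2$ in the DoFs depends continuously on the vertices. Together with \eqref{eq:cnorm}, this gives (S2) and \eqref{eq:error} for $\VV_{\ell^*}^{\rm div}$.
\end{remark}

\subsection{Harmonic polynomials}
Let $k=1$. By Theorem~\ref{thm:c}, $\VV_{N-3}^{\rm har}$ works on all $N$-gons. We show that this degree is exact, and that strict convexity saves at most one.

Fix $s\geq2$. For $c\in\RR^s$ and $y\in\RR^{s+1}$, put $z_l=l+{\rm i}y_l$ for $l=0,\dots,s$, and
\[
\Psi_t(c,y):=\sum_{l=0}^{s-1}c_l\int_0^1\big((1-\xi)z_l+\xi z_{l+1}\big)^t\,{\rm d}\xi.
\]
This is the integral of $z^t$ against the piecewise constant density with mass $c_l$ on $[z_l,z_{l+1}]$. Let $c_l^0=(-1)^l\binom{s-1}l$.

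\begin{lemma}\label{lem:chain}
At the point $(c^0,0)$, we have $\Psi_t=0$ for $t\leq s-2$, and $\Psi_{s-1}$ is real and nonzero. The derivative of $(\Psi_0,\dots,\Psi_{s-1})$ there maps onto $\RR\times\mathbb C^{s-1}$. For $t\leq s-3$, the derivative of $\Psi_t$ in the direction $y_l=l^2$ vanishes.
\end{lemma}
\begin{proof}
For a polynomial $P$, the finite difference $\sum_lc_l^0P(l)$ vanishes if $\deg P<s-1$ and is nonzero if $\deg P=s-1$. The integral $\int_0^1(l+\xi)^t\,{\rm d}\xi$ is a monic polynomial of degree $t$ in $l$. This gives the values, and shows that the derivative in $c$ maps onto $\RR^s$.

For $t\geq1$, the derivative of $\Psi_t$ in the direction $y_l=l^a$ is
\[
{\rm i}t\sum_lc_l^0\int_0^1(l+\xi)^{t-1}\big((1-\xi)l^a+\xi(l+1)^a\big)\,{\rm d}\xi.
\]
The integral is monic of degree $t-1+a$ in $l$. So this purely imaginary number vanishes for $t+a<s$ and is nonzero for $t+a=s$. The directions $a=1,\dots,s-1$ thus give an invertible triangular system for the imaginary parts. The last claim is the case $a=2$.
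\end{proof}

\begin{theorem}\label{thm:harmonic}
Let $k=1$ and $N\geq5$. There is an $N$-gon on which $\VV_{N-4}^{\rm har}$ fails, and a strictly convex $N$-gon on which $\VV_{N-5}^{\rm har}$ fails.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:criterion}, we need real edge masses, not all zero, that annihilate $z^t$ for $t\leq\ell+1$.

For the convex example take $s=N-1$. By Lemma~\ref{lem:chain}, the set $\{\Psi_0=\dots=\Psi_{s-3}=0\}$ is a manifold near $(c^0,0)$ with tangent vector $(0,(l^2)_l)$. It therefore contains points with $c\neq0$ and $y_l=\epsilon l^2+o(\epsilon)$. For small $\epsilon>0$, the points $z_0,\dots,z_s$ are the vertices of a strictly convex $N$-gon. Give the closing edge mass zero. Then the moments vanish for $t\leq N-4$.

For the other example take $s=N-3$ and the vertices $\delta z_0,\dots,\delta z_s,e^{-{\rm i}\alpha},e^{{\rm i}\alpha}$. Give the short edges the masses $\delta^{1-s}c_l$, and the three long edges masses $\boldsymbol m\in\RR^3$. Let $\Phi_t(\boldsymbol m,y,\delta)$ be the integral of $z^t$ against the latter. For $\delta>0$, the moments with $t\leq s$ vanish if and only if
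\begin{equation}\label{eq:system}
\Psi_t+\delta^{s-1-t}\Phi_t=0\quad(0\leq t\leq s-1),\qquad \delta\Psi_s+\Phi_s=0.
\end{equation}
These equations are smooth also at $\delta=0$, where
\[
(t+1)\Phi_t=m_1e^{{\rm i}t\alpha}+m_2e^{-{\rm i}t\alpha}+m_3\frac{\sin((t+1)\alpha)}{\sin\alpha}.
\]
Take $\boldsymbol m=\kappa(1,1,-\beta)$, with $\beta$ determined by $\Phi_s=0$. As $\alpha\to0$, we have $\beta\to2/(s+1)$, and the real number $\Phi_{s-1}/\kappa$ tends to $2/(s(s+1))$. Fix a small $\alpha>0$ and choose $\kappa$ so that $\Psi_{s-1}(c^0,0)+\Phi_{s-1}=0$. Then $(c^0,0,\boldsymbol m)$ solves \eqref{eq:system} at $\delta=0$.

At $\delta=0$ the last equation depends only on $\boldsymbol m$. Its derivative maps onto $\mathbb C$, because $e^{\pm{\rm i}s\alpha}$ are independent over $\RR$. By Lemma~\ref{lem:chain}, the derivative of the whole system in $(c,y,\boldsymbol m)$ maps onto $\RR\times\mathbb C^s$. The implicit function theorem gives solutions for small $\delta>0$, with $c\to c^0$ and $y\to0$ as $\delta\to0$. The points $\delta z_0,\dots,\delta z_s,e^{-{\rm i}\alpha}$ then have increasing real parts, and all but the first lie strictly below the segment $[\delta z_0,e^{{\rm i}\alpha}]$. Hence the polygon is simple.
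\end{proof}

For $N\geq7$ the degree $\ell=N-5$ satisfies \eqref{eq:rule}. Theorems~\ref{thm:lower} and \ref{thm:harmonic} thus give the two counterexamples to that rule announced in the introduction.

\begin{thebibliography}{99}
\bibitem{Ahmad} B.~Ahmad, A.~Alsaedi, F.~Brezzi, L.~D. Marini, and A.~Russo. Equivalent projectors for virtual element methods. \emph{Comput. Math. Appl.}, 66, 2013.
\bibitem{Basic} L.~Beir\~ao da Veiga, F.~Brezzi, A.~Cangiani, G.~Manzini, L.~D. Marini, and A.~Russo. Basic principles of virtual element methods. \emph{Math. Models Methods Appl. Sci.}, 23, 2013.
\bibitem{BBFM} S.~Berrone, A.~Borio, D.~Fassino, and F.~Marcon. Stabilization-free virtual element method for 2D second order elliptic equations. \emph{Comput. Methods Appl. Mech. Engrg.}, 438:117839, 2025.
\bibitem{BBMdiv} S.~Berrone, A.~Borio, and F.~Marcon. A stabilization-free virtual element method based on divergence-free projections. \emph{Comput. Methods Appl. Mech. Engrg.}, 424:116885, 2024.
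\bibitem{BBM} S.~Berrone, A.~Borio, and F.~Marcon. Lowest order stabilization free virtual element method for the 2D Poisson equation. \emph{Comput. Math. Appl.}, 177:78--99, 2025.
\bibitem{BBMT} S.~Berrone, A.~Borio, F.~Marcon, and G.~Teora. A first-order stabilization-free virtual element method. \emph{Appl. Math. Lett.}, 142:108641, 2023.
\bibitem{BCCM} A.~Borio, K.~L. Cascavita, M.~Cicuttin, and F.~Marcon. Towards stabilization-free hybrid high-order methods for elliptic problems. 2025.
\bibitem{BLMV} A.~Borio, C.~Lovadina, F.~Marcon, and M.~Visinoni. A lowest order stabilization-free mixed virtual element method. \emph{Comput. Math. Appl.}, 160:161--170, 2024.
\bibitem{BrennerSung} S.~C. Brenner and L.-Y. Sung. Virtual element methods on meshes with small edges or faces. \emph{Math. Models Methods Appl. Sci.}, 28, 2018.
\bibitem{BG} Yu.~A. Brudnyi and M.~I. Ganzburg. On an extremal problem for polynomials in $n$ variables. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 37, 1973.
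\bibitem{CMSu} A.~Cangiani, G.~Manzini, and O.~J. Sutton. Conforming and nonconforming virtual element methods for elliptic problems. \emph{IMA J. Numer. Anal.}, 37, 2017.
\bibitem{CMS} A.~S. Cavaretta, C.~A. Micchelli, and A.~Sharma. Multivariate interpolation and the Radon transform. \emph{Math. Z.}, 174, 1980.
\bibitem{ChenSukumar} A.~Chen and N.~Sukumar. Stabilization-free virtual element method for plane elasticity. \emph{Comput. Math. Appl.}, 138, 2023.
\bibitem{CHW2} C.~Chen, X.~Huang, and H.~Wei. $H^m$-conforming virtual elements in arbitrary dimension. \emph{SIAM J. Numer. Anal.}, 60, 2022.
\bibitem{CHW} C.~Chen, X.~Huang, and H.~Wei. Virtual element methods without extrinsic stabilization. \emph{SIAM J. Numer. Anal.}, 62, 2024. arXiv:2212.01720.
\bibitem{Goodman} T.~N.~T. Goodman. Interpolation in minimum semi-norm, and multivariate B-splines. \emph{J. Approx. Theory}, 37, 1983.
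\bibitem{GLPR} N.~Gravin, J.~Lasserre, D.~Pasechnik, and S.~Robins. The inverse moment problem for convex polytopes. arXiv:1106.5723.
\bibitem{GPSS} N.~Gravin, D.~Pasechnik, B.~Shapiro, and M.~Shapiro. On moments of a polytope. arXiv:1210.3193.
\bibitem{Hakopian} H.~Hakopian. Multivariate divided differences and multivariate interpolation of Lagrange and Hermite type. \emph{J. Approx. Theory}, 34, 1982.
\bibitem{Hormander} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 1983.
\bibitem{Kergin} P.~Kergin. A natural interpolation of $C^K$ functions. \emph{J. Approx. Theory}, 29, 1980.
\bibitem{LFH} Y.~Liao, X.~Feng, and Y.~Huang. Stabilization-free $H(\curl)$ and $H(\div)$-conforming virtual element method. arXiv:2501.15168.
\bibitem{Liguori} F.~S. Liguori. Variably saturated flow on polygonal and cut meshes using a mass-conservative hybrid virtual element. arXiv:2611.08276.
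\bibitem{LMZ} Y.~Lin, M.~Mu, and S.~Zhang. Stabilizer-free polygonal and polyhedral virtual elements. arXiv:2309.10250.
\bibitem{Mascotto} L.~Mascotto. The role of stabilization in the virtual element method: a survey. \emph{Comput. Math. Appl.}, 151, 2023.
\bibitem{XuWriggers} B.-B. Xu and P.~Wriggers. 3D stabilization-free virtual element method for linear elastic analysis. \emph{Comput. Methods Appl. Mech. Engrg.}, 421, 2024.
\bibitem{XWYB} L.~Xu, S.~Wang, Y.~Yang, and H.~Bi. A high order stabilization-free virtual element method for general second-order elliptic eigenvalue problem. arXiv:2604.03727.
\bibitem{YeZhang} X.~Ye and S.~Zhang. A stabilizer-free weak Galerkin finite element method on polytopal meshes. \emph{J. Comput. Appl. Math.}, 371, 2020.
\bibitem{ZZZM} J.~Zhao, W.~Zhu, B.~Zhang, and S.~Mao. Stabilization-free virtual element methods based on finite element interpolation. arXiv:2606.01614.
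\end{thebibliography}
\end{document}
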